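\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theta}{\vartheta}
\renewcommand{\rho}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}

\title{The rate of convergence in the Erd\H os--Wintner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a real additive function with a limit law. We compare the speed at which the distribution of $f$ on $[1,x]$ approaches this law with the speed of convergence of the associated series of independent random variables. For regular rates no faster than $(\log x)^{-\theta}$, $\theta<1$, the two are the same if $f$ has constant sign on the large primes, or if the limit law is far from Lipschitz, for instance atomic. In general, at most a square root is lost. We show that this loss does occur, and that $\theta=1$ must be excluded. We also obtain sharp forms of the effective estimates of Tenenbaum \& Verwee, both for discrete and for continuous laws.

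\medskip\noindent
{\bf Keywords:} additive functions, Erd\H os--Wintner theorem, rate of convergence, Kubilius model, concentration function.

\smallskip\noindent
{\bf 2020 Mathematics Subject Classification:} 11N60, 11K65, 60G50.
\end{abstract}

\section{Introduction and statement of results}

Given a real additive function $f$, put $F_x(z):=x^{-1}\#\{n\le x: f(n)\le z\}$. By the theorem of Erd\H os \& Wintner \cite{EW}, $F_x$ tends weakly to a distribution function $F$ exactly when
\begin{equation}\label{3S}
\sum_p\frac{\min(1,f(p)^2)}p\quad\text{and}\quad\sum_{|f(p)|\le1}\frac{f(p)}p\quad\text{converge.}
\end{equation}
The limit is continuous when
\begin{equation}\label{CC}
\sum_{f(p)\ne0}\frac1p=\infty,
\end{equation}
and purely atomic otherwise: see \cite[ch.~III.4]{Te15}. We assume \eqref{3S} throughout, write $\|\cdot\|$ for the supremum norm, and study
\[
D(x):=\|F_x-F\|.
\]
The concentration function of a distribution function $H$ is $Q_H(\ell):=\sup_z\{H(z+\ell)-H(z)\}$. Thus $Q_H(0)=0$, and $Q_H(v\ell)\le(1+v)Q_H(\ell)$ for $v\ge0$. We write $\log_k$ for the $k$th iterate of the logarithm.

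Tenenbaum \& Verwee \cite{TV} bounded $D(x)$ by means of an effective mean value theorem for multiplicative functions. In the atomic case they obtained
\begin{equation}\label{TV1}
D(x)\ll\alpha_f\big(x^{1/\log_2x}\big)+\beta_f(\sqrt x)^{1/4}+(\log x)^{-1/6},
\end{equation}
where
\[
\alpha_f(y):=\sum_{\substack{p>y\\ f(p)\ne0}}\frac1p,\qquad
\beta_f(y):=\sum_{f(p)\ne0}\frac1p\min\Big(1,\frac{\log p}{\log y}\Big).
\]
In the continuous case, let $\eta_f$ be a continuous function decreasing to $0$ and such that
\[
\bigg|\sum_{\substack{p>y\\|f(p)|\le1}}\frac{f(p)}p\bigg|\le\eta_f(y),\qquad
\sum_{p^\nu>y}\frac{\min(1,f(p^\nu)^2)}{p^\nu}\le\eta_f(y).
\]
With $B_f(R)^2:=2+\sum_{p^\nu\le R}f(p^\nu)^2/p^\nu$, their estimate is
\begin{equation}\label{TV2}
D(x)\ll Q_F(1/T)+\eta_f(R)+\eps^{1/6}\log\{TB_f(R)/\eps\},
\end{equation}
under conditions which imply $\eps>1/\sqrt{\log x}$, $T\ge3$, $R\le x^\eps$ and $T^2\eta_f(x^\eps)\ll\eps^{1/3}$. As far as we know, these remain the best general bounds. La Bret\`eche \& Tenenbaum \cite{BT} have a stronger one for certain rapidly decreasing sequences $f(p)$. The recent work of Verwee \cite{Ve} sharpens the third result of \cite{TV}, on integers with a given number of prime factors, which we do not consider here.

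The natural object with which to compare $D(x)$ is the remainder in the three series theorem. Let $Z_p$ be independent random variables with $\PP(Z_p=\nu)=(1-1/p)p^{-\nu}$ $(\nu\ge0)$, and let $G_y$ be the distribution function of
\[
S_y:=\sum_{p\le y}f(p^{Z_p}).
\]
By \eqref{3S}, $S_y$ converges almost surely to a variable $S$, whose distribution function is $F$. We put
\[
\Delta(y):=\|G_y-F\|.
\]
Ideally, $D$ and $\Delta$ would obey the same bounds. We shall determine how far this is true in general, and improve \eqref{TV1} and \eqref{TV2} along the way. We begin with atomic laws.

\begin{theorem}\label{T1}
Let $A>0$. Uniformly for $x\ge2$ and for real additive $f$ such that \eqref{CC} fails, we have
\begin{equation}\label{atom}
D(x)\ll_A\sum_{f(p)\ne0}\frac{x^{-1/(6\log p)}}p+\frac1{(\log x)^A}\ll\beta_f(x)+\frac1{(\log x)^A}.
\end{equation}
If moreover $f$ is fixed, $0<\alpha_f(\sqrt x)\ll\alpha_f(x)$ and $\alpha_f(2x)\sim\alpha_f(x)$, then
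\[
D(x)\sim\Delta(x)\asymp\alpha_f(x)\qquad(x\to\infty).
\]
\end{theorem}

\noindent{\it Examples.} As in \cite{TV}, let $f(p)=1$ when $2^n<p\le2^n(1+\eps_n)$ for some $n\ge3$, and $f(p)=0$ at the other primes.

(i) For $\eps_n=(\log n)^{-\kappa}$, $\kappa>1$, we get $D(x)\asymp(\log_2x)^{1-\kappa}$. The bound \eqref{TV1} is the fourth root of this.

(ii) For $\eps_n=n^{-\kappa}$, $\kappa>0$, we get $D(x)\asymp(\log x)^{-\kappa}$. The bound \eqref{TV1} has $\min(1/6,\kappa/4)$ in place of $\kappa$.

\medskip
For general $f$, we measure the effect of the primes of $]y,y^2]$ by
\[
\Gamma(y):=\sup_{\ell>0}\ Q_F(\ell)\sum_{\substack{y<p\le y^2\\|f(p)|\ge\ell}}\frac1p,\qquad
\Gamma^*(y):=Q_F\Big(\max_{y<p\le y^2}|f(p)|\Big)\qquad(y\ge2).
\]

\begin{theorem}\label{T2}
Let $0<\theta<1$. Uniformly for $x\ge2$ and for real additive $f$ satisfying \eqref{3S}, we have
\begin{equation}\label{main}
D(x)\ll_\theta\frac1{(\log x)^\theta}\Big(1+\sup_{2\le y\le x}\{\Delta(y)+\Gamma(y)\}(\log y)^\theta\Big).
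\end{equation}
With $\Gamma^*$ in place of $\Gamma$, this holds for every $\theta>0$.
\end{theorem}

To make this explicit, define $\lambda_f(y)\ge0$ by
\[
\lambda_f(y)^2:=\bigg(\sum_{\substack{p>y\\|f(p)|\le1}}\frac{f(p)}p\bigg)^2+\sum_{p>y}\sum_{\nu\ge1}\frac{\min(1,f(p^\nu)^2)}{p^\nu}.
\]

\begin{corollary}\label{C}
We have, with an absolute constant,
\begin{equation}\label{expl}
\Delta(y)+\Gamma(y)\ll Q_F(\lambda_f(y))+\lambda_f(y)^2\qquad(y\ge2).
\end{equation}
Consequently, for $0<\theta<1$ and $2\le x^\eps\le x$,
\begin{equation}\label{eta}
D(x)\ll_\theta Q_F\Big(\sqrt{\eta_f(x^\eps)}\Big)+\eta_f(x^\eps)+\eps^\theta.
\end{equation}
\end{corollary}

\noindent{\it Remarks.} (i) For $\theta>1/6$, the bound \eqref{eta} improves on \eqref{TV2} term by term, and the conditions on the parameters have disappeared.

(ii) Let $f$ be strongly additive with $f(p)=(\log p)^{-\xi}$, $\xi>1$. Koukoulopoulos \cite{Ko} proved that $Q_F(\ell)\asymp\ell^{1/\xi}$ for small $\ell$. Since $\lambda_f(y)\ll(\log y)^{-\xi}$, we have $\Delta(y)+\Gamma^*(y)\ll1/\log y$. Theorem \ref{T2} with $\theta=1$ then gives the upper bound in
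\[
D(x)\asymp1/\log x,
\]
whereas the bound derived in \cite{TV} is $(\log x)^{-1/32}$. For the lower bound, take $h:=\frac12(\log x)^{-\xi}$ and $y:=x^C$ with $C$ large. Then $F_x(h)=1/x$, while $F(h)\ge\PP(S_y=0)\,\PP(S-S_y\le h)\gg1/\log x$ by Markov's inequality.

(iii) The other continuous example of \cite{TV} is $f(p)=p^{-\xi}$ $(\xi>0)$, $f(p^\nu)=0$ $(\nu\ge2)$. Here $Q_F(\ell)\asymp1/|\log\ell|$ for small $\ell$, by \cite[cor.~1.3]{BT}. We again obtain $D(x)\ll1/\log x$. Thus the general theorem also improves the special bound $\log_2x/(\log x\log_3x)$ of \cite[cor.~1.5]{BT}.

\medskip
We now compare $D$ with $\Delta$ alone. Call a positive function $\rho$ \emph{admissible} if, for some $\theta\in\,]0,1[$ and all large $x$, the function $\rho(x)$ is non-increasing and $\rho(x)(\log2x)^\theta$ is non-decreasing. When $F$ is continuous, we have $\Delta(y)\ge\frac12\PP(S_y=0)\gg1/\log y$. Admissibility therefore allows every power of $\log y$ at which $\Delta$ can then decay, except the extreme one.

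\begin{theorem}\label{T3}
Let $f$ be a real additive function satisfying \eqref{3S}, and let $\rho$ be admissible. Then, as $x\to\infty$,
\begin{equation}\label{chain}
D(x)\ll\rho(x)\quad\Longrightarrow\quad\Delta(x)\ll\rho(x)\quad\Longrightarrow\quad D(x)\ll\sqrt{\rho(x)}.
\end{equation}
The estimates $D(x)\ll\rho(x)$ and $\Delta(x)\ll\rho(x)$ are equivalent in each of the following cases:

{\rm(a)} $f(p)\ge0$ for all large $p$, or $f(p)\le0$ for all large $p$;

{\rm(b)} for some $\gamma\in[0,1[$, we have
\begin{equation}\label{rough}
Q_F(v\ell)\ll v^\gamma Q_F(\ell)\qquad(v\ge1,\ \ell>0).
\end{equation}
\end{theorem}

Condition \eqref{rough} holds for every atomic law, and whenever $Q_F(\ell)\asymp\ell^a|\log\ell|^b$ near $0$ with $0\le a<1$. Our last result shows that the equivalence does not extend to all additive functions, nor to the extreme rate.

\begin{theorem}\label{T4}
{\rm(i)} Let $0<\xi<1$. There is a completely additive $f$ satisfying \eqref{3S}, for which one may take $\eta_f(y)\ll(\log y)^{-2\xi}$, such that $Q_F(\ell)\ll\ell$ and
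\[
\limsup_{x\to\infty}D(x)(\log x)^\xi>0.
\]
If $\xi<\frac12$, we may also require that $\Delta(y)\ll(\log y)^{-2\xi}$.

{\rm(ii)} There is a strongly additive $f$ satisfying \eqref{3S} and \eqref{rough} such that
\[
\Delta(y)+\Gamma(y)\ll\frac1{\log y},\qquad\limsup_{x\to\infty}D(x)\frac{\log x\log_3x}{\log_2x}>0.
\]
\end{theorem}

By (i), the square root in \eqref{chain} is best possible, and so is the bound $D(x)\ll(\log x)^{-\xi}$ which \eqref{main} and \eqref{expl} give for these functions. By (ii), neither \eqref{main} nor case (b) of Theorem \ref{T3} holds for $\theta=1$. Outside cases (a) and (b) we do not determine the rate for each individual $f$; part (i) shows that it need not be the rate of the model.

\section{The key argument}

We make no use of mean values of multiplicative functions. Instead we introduce the primes one at a time, as in Buchstab's identity. The error caused by a prime $p$ concerns an interval of length $|f(p)|$. When this length is small, the sieve bounds the error by a concentration function. For the few remaining primes, the error is bounded by the very quantity under study, taken at $x/p$.

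Write $L(t):=\log2t$, and let $P^+(m)$ be the largest prime factor of $m$, with $P^+(1)=1$. For $x,y\ge1$, put
\[
f_y(n):=\sum_{p^\nu\|n,\ p\le y}f(p^\nu),\qquad
D(x,y):=\sup_z\Big|\frac1x\#\{n\le x:f_y(n)\le z\}-G_y(z)\Big|,
\]
so that
\begin{equation}\label{tri}
|D(x)-\Delta(x)|\le D(x,x).
\end{equation}
For $t>0$ and an interval $I=\,]a,b]$, let
\[
r_p(t;I):=\frac1t\#\{n\le t:f_{p-1}(n)\in I\}-\PP(S_{p-1}\in I).
\]
Clearly $|r_p(t;I)|\le1$, and
\begin{equation}\label{rec}
|r_p(t;I)|\le2D(t,p-1)\qquad(t\ge1).
\end{equation}
For a prime power $q$, we denote by $I_q(z)$ the interval of this type with endpoints $z$ and $z-f(q)$. It is empty if $f(q)=0$.

The first estimate below is a weak form of the classical approximation by the Kubilius model; see \cite{Te99} for the optimal form and \cite{Go} for a recent account. The second is a localised version of it.

\begin{lemma}\label{L1}
With absolute constants, we have
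\begin{equation}\label{crude}
r_p(t;I)\ll t^{-1/(6\log p)}\qquad(t>0)
\end{equation}
and, for $x\ge1$, $w\ge2$, $\ell\ge0$, $z\in\mathbb R$,
\begin{equation}\label{block}
\sum_{\substack{w<p\le w^2\\|f(p)|\le\ell}}\frac{|r_p(x/p;I_p(z))|}p\ll Q_{G_w}(\ell)\,x^{-1/(12\log w)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_p(t)$ count the positive integers up to $t$ with no prime factor less than $p$, and let $V_p:=\prod_{p'<p}(1-1/p')\asymp1/\log p$. For $0\le\delta\le1/(6\log p)$, which implies $\delta<\frac14$, we claim that
\[
\Phi_p(t)-tV_p\ll\frac{t^{1-\delta}}{\log p}+\mathbf 1_{1\le t<p}\qquad(t>0).
\]
This is clear for $t<p$, and follows from Chebyshev's bound for $p\le t<p^2$. For $t\ge p^2$, take $p^u=\sqrt t$ in the fundamental lemma of the sieve \cite[ch.~I.4]{Te15},
\[
\Phi_p(t)=tV_p\{1+O(u^{-u/2})\}+O(p^u)\qquad(u\ge1).
\]
Sorting the integers according to their part composed of primes less than $p$, we obtain
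\begin{equation}\label{sieve}
\begin{split}
r_p(t;I)&=\frac1t\sum_{\substack{P^+(m)<p\\f(m)\in I}}\Big\{\Phi_p\Big(\frac tm\Big)-\frac{tV_p}m\Big\}\\
&\ll\frac{t^{-\delta}}{\log p}\sum_{\substack{P^+(m)<p\\f(m)\in I}}\frac1{m^{1-\delta}}
+\frac1t\sum_{\substack{t/p<m\le t\\P^+(m)<p,\ f(m)\in I}}1.
\end{split}
\end{equation}
Mertens' estimates also give
\begin{equation}\label{mert}
\sum_{p\le v}\sum_{\nu\ge1}\frac{p^{\nu\delta}-1}{p^\nu}\ll1\qquad\big(v\ge2,\ 0\le\delta\le1/(6\log v)\big).
\end{equation}
Take $\delta=1/(6\log p)$. The first sum in the last line of \eqref{sieve} is $\ll\log p$ by \eqref{mert}. The second is $\ll t^{1-1/(2\log p)}$, by the standard bound \cite[th.~III.5.1]{Te15} for the number of $m\le t$ with $P^+(m)\le p$ (trivially so if $t<p$). This proves \eqref{crude}.

For \eqref{block}, take $\delta=1/(12\log w)$. All the intervals involved lie in $J:=\,]z-\ell,z+\ell]$. Put
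\[
\Sigma:=\sum_{P^+(m)\le w^2,\ f(m)\in J}m^{\delta-1}.
\]
The first term of the bound \eqref{sieve} contributes $\ll x^{-\delta}\Sigma/\log w$ to \eqref{block}. In the second, a given $m$ receives weight $1/x$ from each $p\in\,]w,w^2]$ such that $p\le x/m<p^2$. If there is such a prime, then $w<x/m<w^4$, and the total weight of $m$ is at most
\[
\frac{\pi(x/m)}x\ll\frac1{m\log w}\ll\frac{(m/x)^\delta}{m\log w}.
\]
It therefore suffices to show that $\Sigma\ll Q_{G_w}(\ell)\log w$.

Write $m=ab$, where $P^+(a)\le w$ and all prime factors of $b$ lie in $]w,w^2]$. We have $a^\delta=\sum_{dk=a,\,(d,k)=1}g(d)$, where $g$ is multiplicative and $g(p^\nu)=p^{\nu\delta}-1$. Hence
\[
\Sigma\le\sum_b\frac1{b^{1-\delta}}\sum_{P^+(d)\le w}\frac{g(d)}d\sum_{\substack{P^+(k)\le w\\f(k)\in J-f(b)-f(d)}}\frac1k.
\]
The inner sum is at most $2Q_{G_w}(\ell)\prod_{p\le w}(1-1/p)^{-1}$. The sums over $b$ and $d$ are bounded, by \eqref{mert}.
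\end{proof}

\begin{lemma}\label{L2}
For $A>0$ and $x,y\ge1$, we have
\[
D(x,y)\le\sup_z\sum_{p\le y}\frac{|r_p(x/p;I_p(z))|}p+O_A\big(L(x)^{-A}\big).
\]
\end{lemma}

\begin{proof}
By telescoping,
\[
\mathbf 1_{f_y(n)\le z}=\mathbf 1_{0\le z}-\sum_{p\le y}\sum_{\nu\ge1}\operatorname{sgn}f(p^\nu)\,\mathbf 1_{p^\nu\|n}\,\mathbf 1_{f_{p-1}(n)\in I_{p^\nu}(z)}.
\]
The same identity holds for $S_y$, with $Z_p=\nu$ in place of $p^\nu\|n$. Average the first over $n\le x$ and subtract the expectation of the second. The constant term leaves $O(1/x)$. Since $f_{p-1}(pn)=f_{p-1}(n)$, the pair $(p,\nu)$ leaves, up to sign,
\[
p^{-\nu}r_p\big(x/p^\nu;I_{p^\nu}(z)\big)-p^{-\nu-1}r_p\big(x/p^{\nu+1};I_{p^\nu}(z)\big).
\]
For any power $q$ of $p$, we have $r_p(x/q;I)\ll x^{-1/(6\log q)}\ll_A\{(\log q)/L(x)\}^A$: use \eqref{crude} if $q\le x$, and $|r_p|\le1$ otherwise. As $\sum(\log q)^A/q$ converges over the prime powers with exponent at least $2$, the lemma follows.
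\end{proof}

\section{Proof of Theorem \ref{T1}}

Lemma \ref{L2} and \eqref{crude} give, for all $x,y\ge1$,
\begin{equation}\label{R}
D(x,y)\ll_A R(x):=\sum_{f(p)\ne0}\frac{x^{-1/(6\log p)}}p+\frac1{L(x)^A}.
\end{equation}
Moreover $\Delta(x)\le\PP(S\ne S_x)\le\alpha_f(x)+O(1/x)\ll_AR(x)$. In view of \eqref{tri} and the inequality $\e^{-u/6}\ll\min(1,1/u)$, this proves \eqref{atom}.

Next we show that $\Delta(x)\gg_f\alpha_f(x)$ for large $x$. Let $\mathcal A$ be the finite set of atoms of $F$ of maximal mass. The mass of any other point falls short of the maximum by at least some $c>0$. For $h\ne0$ we have $\mathcal A-h\ne\mathcal A$, and so
\[
\PP(S+h\in\mathcal A)\le\PP(S\in\mathcal A)-c.
\]
Since $\PP(S\ne S_x)\to0$, the same holds for large $x$ with $S_x$ and $c/2$ in place of $S$ and $c$. Conditioning on $h=S-S_x$, we get
\[
2|\mathcal A|\,\Delta(x)\ge\PP(S_x\in\mathcal A)-\PP(S\in\mathcal A)\ge\tfrac12c\,\PP(S\ne S_x).
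\]
The last probability is $\gg\alpha_f(x)$, as we see by considering the event that exactly one term of the series $S-S_x$ is non-zero.

Under the additional hypotheses, there is a $B>0$ such that $\alpha_f(x^{1/u})\ll u^B\alpha_f(x)$ for $u\ge1$. It follows that
\[
\alpha_f(x)\gg(\log x)^{-B},\qquad\sum_{f(p)\ne0}\frac{x^{-1/(12\log p)}}p\ll\alpha_f(x).
\]
In particular $\Delta(x)\asymp\alpha_f(x)$. Take $A=B+1$ and fix $U\ge1$. For $p\le x/U$, we have $r_p(x/p;I)\ll R(U)$ by \eqref{rec} and \eqref{R}. Taking the geometric mean with \eqref{crude} gives $r_p(x/p;I)\ll\sqrt{R(U)}\,x^{-1/(12\log p)}$. Lemma \ref{L2} now yields
\[
D(x,x)\ll\sqrt{R(U)}\,\alpha_f(x)+\{\alpha_f(x/U)-\alpha_f(x)\}+L(x)^{-A}\ll\big\{\sqrt{R(U)}+o(1)\big\}\alpha_f(x).
\]
As $R(U)\to0$ when $U\to\infty$, we have $D(x,x)=o(\alpha_f(x))$, and \eqref{tri} completes the proof.

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C}}

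\begin{proof}[Proof of Theorem \ref{T2}]
Implied constants depend only on $\theta$. Suppose first that $\theta<1$. Fix $X\ge2$ and put
\[
K:=1+\sup_{2\le y\le X}\{\Delta(y)+\Gamma(y)\}(\log y)^\theta,\qquad
M:=\sup_{1\le y\le x\le X}\frac{D(x,y)L(x)^{1+\theta}}{L(y)}.
\]
Both are finite, and $\Delta(t)\le2K/L(t)^\theta$ for $1\le t\le X$. By \eqref{tri}, it is enough to prove that $M\ll K$. If $y>t$, then $D(t,y)\le D(t,t)+\Delta(t)+\Delta(y)$. Hence \eqref{rec} implies
\begin{equation}\label{boot}
r_p(t;I)\ll(M+K)\frac{\min\{L(p),L(t)\}}{L(t)^{1+\theta}}\qquad(1\le t\le X,\ p\le X).
\end{equation}

Let $\eps\in\,]0,1[$. Divide the odd primes into blocks $]w_j,w_j^2]$, where $w_j:=2^{2^j}$ $(j\ge0)$. Let $\ell_j\ge0$ be minimal subject to
\[
\sum_{\substack{w_j<p\le w_j^2\\|f(p)|>\ell_j}}\frac1p\le\eps,
\]
and call the primes in this sum \emph{exceptional}. If $\ell_j>0$, the corresponding sum over $|f(p)|\ge\ell_j$ exceeds $\eps$. So $Q_F(\ell_j)\le\Gamma(w_j)/\eps$ in all cases, and
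\[
Q_{G_{w_j}}(\ell_j)\le Q_F(\ell_j)+2\Delta(w_j)\ll\frac K{\eps(\log w_j)^\theta}\qquad(w_j\le X).
\]

Let $1\le y\le x\le X$, and apply Lemma \ref{L2} with $A=1+\theta$. By \eqref{crude} and \eqref{block}, the error term, the prime $2$ and the non-exceptional odd primes together contribute
\begin{equation}\label{reg}
\ll\frac1{L(x)^{1+\theta}}+\sum_{w_j<y}\frac K{\eps(\log w_j)^\theta}\Big(\frac{\log w_j}{L(x)}\Big)^{1+\theta}\ll\frac{KL(y)}{\eps L(x)^{1+\theta}}.
\end{equation}
By \eqref{boot}, the exceptional primes $p\le\min(y,\sqrt x)$ contribute
\[
\ll\frac{M+K}{L(x)^{1+\theta}}\sum_{w_j<y}\eps\log w_j\ll\frac{\eps(M+K)L(y)}{L(x)^{1+\theta}}.
\]

There remain the exceptional primes of $]\sqrt x,y]$. If there are any, then $L(y)\asymp L(x)$. By \eqref{boot}, their contribution is $\ll(M+K)\sum1/\{pL(x/p)^\theta\}$. They lie in at most two blocks, so the part of this sum with $L(x/p)>\eps L(x)$ is at most $2\eps^{1-\theta}/L(x)^\theta$. Split the other part into ranges $x/2^i<p\le x/2^{i-1}$, with $1\le i\le2\eps L(x)$. In each range we have $L(x/p)\gg i$, and $\sum1/p\ll1/L(x)$ by Chebyshev's bound, since $p>\sqrt x$. This part is therefore
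\[
\ll\frac1{L(x)}\sum_{i\le2\eps L(x)}\frac1{i^\theta}\ll\frac{\eps^{1-\theta}}{L(x)^\theta}.
\]
Altogether, for some $C=C(\theta)\ge1$,
\[
M\le C\{K/\eps+\eps^{1-\theta}(M+K)\}.
\]
Choosing $\eps$ so that $C\eps^{1-\theta}=\frac12$, we get $M\ll K$.

For the statement involving $\Gamma^*$, define $K$ accordingly and let $\ell_j$ be the maximum of $|f(p)|$ on the $j$th block. No prime is exceptional, and \eqref{reg} with $\eps=1$ gives the result for every $\theta>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Put $\lambda:=\lambda_f(y)$. We may assume that $0<\lambda^2\le\frac12$. In the definition of $\Gamma(y)$, the values $\ell\le\lambda$ give $O(Q_F(\lambda))$. The values $\lambda<\ell\le1$ give at most $Q_F(\ell)\lambda^2/\ell^2\le2Q_F(\lambda)$, and the values $\ell>1$ give at most $\lambda^2$.

Let $T'$ be obtained from the series $T:=S-S_y$ by deleting the terms of modulus greater than $1$. Then $\PP(T\ne T')\le\lambda^2$ and $\operatorname{Var}T'\le\lambda^2$. The mean $\EE T'$ differs from $\sum_{p>y,\,|f(p)|\le1}f(p)/p$ by $O(\lambda)$, by the Cauchy--Schwarz inequality. Thus $\EE|T'|\le C\lambda$ with $C$ absolute, and
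\[
\Delta(y)\le\lambda^2+\EE\,Q_{G_y}(|T'|)\le\lambda^2+(1+C)Q_{G_y}(\lambda).
\]
Since $\PP(|T|\le4C\lambda)\ge\frac14$, independence gives $Q_{G_y}(\lambda)\le4Q_F((8C+1)\lambda)\ll Q_F(\lambda)$. This proves \eqref{expl}.

For \eqref{eta}, we may assume that $\eta_f(x^\eps)\le1$. In \eqref{main}, use $\Delta(y)+\Gamma(y)\ll1$ when $y\le x^\eps$. When $y>x^\eps$, use \eqref{expl} and $\lambda_f(y)^2\le2\eta_f(x^\eps)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Making $\rho$ constant on an initial interval, we may assume that the two monotonicity conditions hold on $[1,\infty[$. In particular $\rho(x)\gg L(x)^{-\theta}$.

\subsection{From the model to the integers}

We need to bound $\Gamma$ in terms of $\Delta$. The first part of the next lemma is an inequality of Landau--Kolmogorov type. Its proof is a discrete-time version of the reverse Poincar\'e inequality of Bakry--\'Emery theory, for which see \cite{KKRT} in the case of abelian groups. The third part is in the spirit of Marchaud's inequality for moduli of smoothness.

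\begin{lemma}\label{L3}
Let $T$ be a real random variable. Write $PH(z):=\EE H(z-T)$ for bounded Borel functions $H$, and put
\[
\omega:=\|PF-F\|,\qquad N:=\sup_{\ell>0}Q_F(\ell)\,\PP(|T|\ge\ell).
\]
Then

{\rm(i)} $N\ll\sqrt\omega$;

{\rm(ii)} $N\ll\omega+\min\{\PP(T<0),\PP(T>0)\}$;

{\rm(iii)} $N\ll\omega$ if \eqref{rough} holds.

\noindent The constants in {\rm(i)} and {\rm(ii)} are absolute. That in {\rm(iii)} depends only on $\gamma$ and on the constant in \eqref{rough}.
\end{lemma}

\begin{proof}
Considering the events $T\ge\ell$ and $T\le-\ell$ separately, we see that
\begin{equation}\label{N}
N\le2\sup_z\EE|F(z)-F(z-T)|.
\end{equation}
As $F$ is monotone, this expectation is at most $\omega+2\PP(T<0)$, and also at most $\omega+2\PP(T>0)$. This proves (ii).

For (i), introduce the seminorm $\|H\|_*:=\sup_z\EE|H(z-T)-PH(z)|$. Let $T_1,\dots,T_k$ be independent copies of $T$, and let $Y:=H(z-T_1-\dots-T_k)$. The variables
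\[
Y_i:=\EE(Y\mid T_i)-\EE Y=P^{k-1}H(z-T_i)-P^kH(z)
\]
are orthogonal, have the same law, and satisfy $\EE(YY_i)=\EE Y_i^2$. Bessel's inequality gives $k\,\EE Y_1^2\le\|H\|^2$, whence $\|P^{k-1}H\|_*\le\|H\|/\sqrt k$. From the identity $F=P^kF+\sum_{0\le i<k}P^i(F-PF)$, we deduce that
\[
\|F\|_*\le1/\sqrt k+2\omega\sqrt k\qquad(k\ge1).
\]
As $\omega\le1$, it follows that $\|F\|_*\ll\sqrt\omega$. By \eqref{N}, $N\le2\|F\|_*+2\omega\ll\sqrt\omega$.

For (iii), assume that $N>0$. For $0<s\le1$, let $\ell(s):=\max\{\ell\ge0:\PP(|T|\ge\ell)\ge s\}$. Then $N=\sup_ssQ_F(\ell(s))$. Choose $s$ with $sQ_F(\ell(s))\ge N/2$, and put $a:=\ell(s)>0$, $b:=\ell(s/2)\ge a$. We have
\[
Q_F(b)\le2N/s\le4Q_F(a),\qquad\PP(a\le|T|\le b)\ge s/2.
\]
Let $\mu$ be the law of $T$ conditioned on $a\le|T|\le b$. Given $m\ge1$, let $W$ be a compound Poisson variable with L\'evy measure $m\mu$, independent of $S$. We write $Q_W$ for the concentration function of its law, and similarly for $S+W$.

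Put $v:=2m/s$. The operator $\e^{v(P-1)}$ is convolution by a compound Poisson law whose L\'evy measure dominates $m\mu$. This law therefore has that of $W$ as a convolution factor. Moreover
\[
\|\e^{v(P-1)}F-F\|\le\int_0^v\|\e^{u(P-1)}(PF-F)\|\dd u\le v\omega.
\]
Hence
\begin{equation}\label{absorb}
Q_F(a)\le2v\omega+Q_{S+W}(a).
\end{equation}
By Esseen's concentration inequality \cite[lemma~III.2.9]{Te15} and Jensen's inequality,
\[
Q_W(a)\ll a\int_{-1/a}^{1/a}|\EE\e^{i\tau W}|\dd\tau\le\int\bigg(a\int_{-1/a}^{1/a}\e^{-m(1-\cos\tau h)}\dd\tau\bigg)\dd\mu(h)\ll\frac1{\sqrt m},
\]
because $|h|\ge a$ on the support of $\mu$. Also $\operatorname{Var}W\le mb^2$, so the event $|W-\EE W|>2b\sqrt m$ has probability at most $\frac14$. Outside this event, confining $S+W$ to an interval of length $a$ confines $S$ to a fixed interval of length $5b\sqrt m$. Thus, by independence and \eqref{rough},
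\[
Q_{S+W}(a)\le\tfrac14Q_F(a)+Q_W(a)\,Q_F(5b\sqrt m)\le\big\{\tfrac14+O(m^{(\gamma-1)/2})\big\}Q_F(a).
\]
Fix $m$ so large that the factor in braces is at most $\frac12$. Then \eqref{absorb} gives $sQ_F(a)\le8m\omega$, and so $N\le16m\omega$.
\end{proof}

Assume now that $\Delta\ll\rho$, and apply the lemma to $T:=S_{y^2}-S_y$. Since $PG_y=G_{y^2}$, we have $\omega\le\Delta(y)+\Delta(y^2)\ll\rho(y)$. For each $p\in\,]y,y^2]$, the probability that $Z_p=1$ and that the other $Z_{p'}$ in this range vanish is $\gg1/p$. These events are disjoint, so $\Gamma(y)\ll N$.

By (i), $\Gamma\ll\sqrt\rho$. As $\sqrt\rho$ is admissible and $\rho\ll\sqrt\rho$, Theorem \ref{T2} gives $D\ll\sqrt\rho$. In case (a), the minimum in (ii) is at most $\sum_{p>y}\PP(Z_p\ge2)\ll1/y$ for large $y$. In case (b), part (iii) applies. In both cases $\Gamma\ll\rho$, and Theorem \ref{T2} gives $D\ll\rho$.

\subsection{From the integers to the model}

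Assume that $D\ll\rho$. We work in the Banach algebra of finite signed measures on $\mathbb R$, with the total variation norm $\|\cdot\|_1$. It acts on bounded Borel functions by convolution. Let $\delta_h$ be the Dirac mass at $h$, and put $a_p:=\delta_{f(p)}-\delta_0$.

Following Wirsing's classical treatment of mean values, we sum $\log n=\sum_{p^\nu\mid n}\log p$ over the integers $n\le x$ with $f(n)\le z$. The terms with $p^2\mid n$ contribute $O(x)$, so that, uniformly on $\mathbb R$,
\[
F_x\log x=\sum_{p\le x}\frac{\log p}p\,\delta_{f(p)}*F_{x/p}+O(1).
\]
Replace $F_x$ and each $F_{x/p}$ by $F$, and apply Mertens' theorem. Since $\rho(x/p)\le\rho(x)\{L(x)/L(x/p)\}^\theta$, a dyadic decomposition gives
\begin{equation}\label{U}
\bigg\|\sum_{p\le x}\frac{\log p}p\,a_p*F\bigg\|\ll1+\rho(x)\log x+\sum_{p\le x}\frac{\log p}p\rho\Big(\frac xp\Big)\ll\rho(x)L(x).
\end{equation}
Let $y\ge2$ and $\sigma:=1+1/\log y$, and put
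\[
b_1:=\sum_{p\le y}(p^{-1}-p^{-\sigma})a_p,\qquad b_2:=\sum_{p>y}p^{-\sigma}a_p.
\]
Both measures have bounded norm. Partial summation from \eqref{U}, with the decreasing weights $(1-t^{1-\sigma})/\log t\le1/\log y$ for $t\le y$ and $t^{1-\sigma}/\log t$ for $t>y$, gives $\|b_i*F\|\ll\rho(y)$. For $u\ge0$, the $\e^{ub_i}$ are probability measures. Hence
\begin{equation}\label{b}
\|\e^{b_i}*F-F\|\le\|b_i*F\|\ll\rho(y)\qquad(i=1,2).
\end{equation}
Next, let $H(z):=\zeta(\sigma)^{-1}\sum_{f(n)\le z}n^{-\sigma}$. Then
\begin{equation}\label{H}
\|H-F\|\le\frac\sigma{\zeta(\sigma)}\int_1^\infty\frac{\|tF_t-\lfloor t\rfloor F\|}{t^{\sigma+1}}\dd t\ll\frac1{\log y}\int_1^\infty\frac{\rho(t)}{t^\sigma}\dd t\ll\rho(y).
\end{equation}

For $0\le s\le\frac12$, let $m_p(s):=(1-s)\sum_{\nu\ge0}s^\nu\delta_{f(p^\nu)}$. The law $H$ is the convolution of all the $m_p(p^{-\sigma})$, and $G_y$ is that of the $m_p(1/p)$ for $p\le y$. We have $m_p(s)=\delta_0+O(s)$ and $m_p'(s)=a_p+O(s)$, so the derivative of $\e^{-sa_p}*m_p(s)$ is $O(s)$. Thus
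\[
\|\e^{(s'-s)a_p}*m_p(s)-m_p(s')\|_1\ll s'(s'-s)\qquad(0\le s\le s'\le\tfrac12).
\]
Apply this with $(s,s')=(p^{-\sigma},1/p)$ for $p\le y$, and with $(s,s')=(0,p^{-\sigma})$ for $p>y$. All factors being probability measures, the errors add, and
\begin{equation}\label{loc}
\|\e^{b_1}*H-\e^{b_2}*G_y\|\ll\sum_{p\le y}\frac{\log p}{p^2\log y}+\sum_{p>y}\frac1{p^2}\ll\rho(y).
\end{equation}
From \eqref{b}, \eqref{H} and \eqref{loc} we get $\|\e^{b_2}*(G_y-F)\|\ll\rho(y)$. Since $\|\e^{-b_2}\|_1\ll1$, we conclude that $\Delta(y)\ll\rho(y)$.

\section{Proof of Theorem \ref{T4}}

\subsection{The square root}

The obstruction is the function $n^{it}$, familiar from Hal\'asz's theorem and from Ruzsa's work on concentration \cite{Ru}. We arrange that $Nf(n)$ is close to $\log n$ modulo $1$ for all $n\le x$, where $N\asymp(\log x)^\xi$ and $x$ runs through a sparse sequence.

Choose integers $-1=j_0<j_1<\cdots$, and put $x_k:=\exp(2^{j_k})$, $N_k:=2^{\lceil\xi j_k\rceil}$ for $k\ge1$. We let $j_k$ grow so fast that $N_{k+1}\ge N_kx_k$. Let $\psi(s)\in[-\frac12,\frac12[$ be congruent to $s$ modulo $1$. For $j\ge0$, let $\mathcal B_j$ be the set of primes with $2^{j-1}<\log p\le2^j$.

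Suppose that $p\in\mathcal B_j$ and $j_{k-1}<j\le j_k$. There is a real $v_p$ such that
\[
|v_p-\psi(\log p)|\le1/p,\qquad|\psi(N_iv_p/N_k-\log p)|\le1/x_i\quad(i\ge k).
\]
Indeed, the $i$th condition defines closed intervals of radius $N_k/(N_ix_i)$ whose centres are spaced $N_k/N_i$ apart. Each of them contains an interval of the next family, and we start from the one centred at $\psi(\log p)$. Put
\[
M_j:=\lfloor N_k2^{-\xi j}\rfloor\ge1,\qquad h_j:=(M_j+\tfrac12)/N_k\asymp2^{-\xi j}.
\]
Choose integers $u_p\in[-M_j,M_j]$ independently and uniformly at random, and write $\mathbf E$ for the corresponding expectation. We define the completely additive function $f$ by
\[
f(p):=(u_p+v_p)/N_k.
\]
For every choice of the $u_p$ we have $|f(p)|\le2(\log p)^{-\xi}$. Since $N_k\mid N_i$ for $k\le i$, we also have
\begin{equation}\label{res}
\e^{2\pi iN_kf(n)}=n^{2\pi i}+O\big((\log x_k)/x_k\big)\qquad(n\le x_k).
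\end{equation}

Let $g$ be $1$-periodic, with $|g|\le1$ and variation at most $V$ on a period, where $V\ge1$. By the prime number theorem and partial summation, there is an absolute $c>0$ such that
\begin{equation}\label{pnt}
\sum_{s<\log p\le2^j}\frac{g(\log p)}p=\log\Big(\frac{2^j}s\Big)\int_0^1g(t)\dd t+O\big(2^{-j}+V\e^{-c2^{j/2}}\big)\qquad(2^{j-1}\le s\le2^j).
\end{equation}
Taking $g=\psi$ and using $1/N_k\le2^{-\xi j}$, we get $\sum_{p>y}\mathbf Ef(p)/p\ll(\log y)^{-1-\xi}$. The series $\sum_p\{f(p)-\mathbf Ef(p)\}(\log p)^2/p$ converges almost surely, because its terms are independent and centred with summable variances. By partial summation, almost surely,
\begin{equation}\label{tails}
\sum_{p>y}\frac{f(p)}p\ll(\log y)^{-2\xi},\qquad\sum_{p^\nu>y}\frac{f(p^\nu)^2}{p^\nu}\ll(\log y)^{-2\xi}.
\end{equation}
This gives \eqref{3S} and the assertion on $\eta_f$.

Let $\varphi_y$ and $\varphi$ be the characteristic functions of $G_y$ and $F$. The function $|\varphi_y(\tau)|$ is non-increasing in $y$, and its factor at $p$ equals $1-\{1-\cos\tau f(p)\}/p+O(1/p^2)$. For $\tau\ge3$, apply \eqref{pnt} to $g(t):=\mathbf E\cos\{\tau(u_p+\psi(t))/N_k\}$, which is the same for all $p\in\mathcal B_j$. Its mean value is $\sin(\tau h_j)/(\tau h_j)$, and so
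\[
\sum_{p\in\mathcal B_j}\frac{1-\mathbf E\cos\tau f(p)}p=\log2+O\big(2^{\xi j}/\tau+2^{-j}+\tau\e^{-c2^{j/2}}\big).
\]
The error terms have bounded sum over the range $(\log\tau)^3\le2^j\le\min(\log y,\tau^{1/\xi})$. By independence,
\begin{equation}\label{four}
\mathbf E|\varphi_y(\tau)|\ll(\log\tau)^3\big(\tau^{-1/\xi}+1/\log y\big)\qquad(\tau\ge3).
\end{equation}
As $\xi<1$, it follows that $\varphi$ is almost surely integrable. Then $F$ has a bounded density, and $Q_F(\ell)\ll\ell$.

If $\xi<\frac12$, the bound \eqref{four} also shows that
\[
Y:=\int_3^\infty\tau\,|\varphi_{\exp(\tau^{1/\xi})}(\tau)|\dd\tau+\sum_{J\ge2/\xi}2^{2\xi J}\int_{2^{\xi J}}^{2^J}|\varphi_{\exp(2^J)}(\tau)|\frac{\mathrm d\tau}\tau
\]
has finite expectation, and so is almost surely finite. Let $y$ be large, with $2^J\le\log y<2^{J+1}$. By \eqref{tails}, the first two moments of $S-S_y$ are $\ll2^{-2\xi J}$. Therefore
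\[
\varphi_y(\tau)-\varphi(\tau)\ll|\varphi_y(\tau)|\min\{1,(\tau+\tau^2)2^{-2\xi J}\}\qquad(\tau>0).
\]
We apply the Berry--Esseen inequality \cite[ch.~II.7]{Te15} and split the integral at $3$ and $2^{\xi J}$. This gives
\[
\Delta(y)\ll2^{-J}+\int_0^{2^J}|\varphi_y(\tau)-\varphi(\tau)|\frac{\mathrm d\tau}\tau\ll(1+Y)2^{-2\xi J}\ll(\log y)^{-2\xi}.
\]

Fix a choice of the $u_p$ with all these properties. By \eqref{res} and the Riemann--Lebesgue lemma,
\[
\bigg|\int_{\mathbb R}\e^{2\pi iN_kz}\dd(F_{x_k}-F)(z)\bigg|\to\frac1{|1+2\pi i|}>\frac17\qquad(k\to\infty).
\]
Choose $A$ so that $F(A)-F(-A)>0.99$. By weak convergence, the integral over $]-A,A]$ has modulus at least $\frac1{10}$ for large $k$. Integration by parts bounds this modulus by $(2+4\pi AN_k)D(x_k)$. Thus $D(x_k)\gg1/N_k\gg(\log x_k)^{-\xi}$, as required.

\subsection{The endpoint}

Let $K$ run through $4,16,64,\dots$, and put $x_K:=\exp(K^{2K+1})$, $w_{K,i}:=\exp(K^i)$. For $K\le i<2K$, consider the sets of primes
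\[
\mathcal P_{K,i}:=\{p:w_{K,i}<p\le w_{K,i}^2\},\qquad
\mathcal Q_{K,i}:=\{q:x_K/w_{K,i}^3<q\le x_K/w_{K,i}\}.
\]
These sets are pairwise disjoint. Let $\mathcal Q$ be the union of all the $\mathcal Q_{K,i}$. Give each prime a label: $p^*:=w_{K,i+1}$ if $p\in\mathcal P_{K,i}\cup\mathcal Q_{K,i}$, and $p^*:=p$ otherwise. Number the primes $1,2,3,\dots$ by increasing label, placing $\mathcal Q_{K,i}$ before $\mathcal P_{K,i}$, and let $\iota(p)$ be the number given to $p$. We define the strongly additive function $f$ by
\[
f(p):=-4^{-\iota(p)}\quad(p\in\mathcal Q),\qquad f(p):=4^{-\iota(p)}\quad(p\notin\mathcal Q).
\]
Condition \eqref{3S} is clear. By Mertens' theorem,
\begin{equation}\label{Q}
\sum_{K\le i<2K}\ \sum_{q\in\mathcal Q_{K,i}}\frac1{q\log q^*}\ll\sum_{K\le i<2K}\frac{K^i}{K^{i+1}\log x_K}=\frac1{\log x_K}.
\end{equation}

For a prime $q$ and $2\le y\le\infty$, let $\Pi(q,y)$ be the product of the factors $1-1/p$ over the primes $p\le y$ with $\iota(p)<\iota(q)$. The subset sums of the corresponding values $f(p)$ are distinct multiples of $4|f(q)|$, and in the model each occurs with probability at most $\Pi(q,y)$. Furthermore, the product contains all primes less than $\min(y,q^*)$, apart from those of at most one set $\mathcal P_{K,i}$. With $G_\infty:=F$, we thus have
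\begin{equation}\label{Pi}
Q_{G_y}(4|f(q)|)\le\Pi(q,y)\ll1/\log\min(y,q^*).
\end{equation}
If $Z_p=0$ whenever $\iota(p)<\iota(q)$, then $|S|\le\frac43|f(q)|$. So the first inequality in \eqref{Pi} is an equality for $y=\infty$. It follows that $Q_F(1)=1$ and $Q_F(4^{1-n})\le2Q_F(4^{-n})$ for $n\ge1$, which gives \eqref{rough} with $\gamma=\frac12$.

Let $q$ be the first prime, in our numbering, such that $q>y$ and $Z_q\ge1$. Then $|S-S_y|\le\frac43|f(q)|$, and $q^*>y$ unless $q\in\mathcal Q$. We also have the general inequalities
\[
\Delta(y)\le\EE\,Q_{G_y}(|S-S_y|),\qquad\Gamma(y)\le\sum_{y<p\le y^2}\frac{Q_F(|f(p)|)}p.
\]
Hence \eqref{Pi} and \eqref{Q} yield
\[
\Delta(y)+\Gamma(y)\ll\frac1{\log y}+\sum_{q\in\mathcal Q,\ q>y}\frac1{q\log q^*}\ll\frac1{\log y}+\sum_{x_K>y}\frac1{\log x_K}\ll\frac1{\log y}.
\]

Finally, fix $K$, write $x:=x_K$, and let $h$ be twice the maximum of $|f(q)|$ on $\bigcup_i\mathcal Q_{K,i}$. Almost surely there is a first prime $q$, in our numbering, with $Z_q\ge1$, and then $\frac23\le S/f(q)\le\frac43$. If $-h<S\le0$, this prime must belong to some $\mathcal Q_{K',i}$ with $K'\ge K$. A given $q$ is first with probability $\Pi(q,\infty)/q$. By \eqref{Pi} and \eqref{Q},
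\[
F(0)-F(-h)\ll1/\log x.
\]
On the other hand, let $p\in\mathcal P_{K,i}$ and let $q$ be a prime in $]x/(2p),x/p]$. Then $q\in\mathcal Q_{K,i}$, and so $-h<f(pq)<0$. The integers $pq$ are distinct, whence
\[
F_x(0)-F_x(-h)\gg\sum_{K\le i<2K}\ \sum_{p\in\mathcal P_{K,i}}\frac1{p\log x}\gg\frac K{\log x}.
\]
Since $K\asymp\log_2x/\log_3x$, the proof is complete.

\begin{thebibliography}{99}
\small
\bibitem{BT} R. de la Bret\`eche \& G. Tenenbaum, Sur la concentration de certaines fonctions additives, {\it Math. Proc. Camb. Phil. Soc.} {\bf 152} (2012), 179--189; erratum, {\it ibid.}, 191.

\bibitem{EW} P. Erd\H os \& A. Wintner, Additive arithmetical functions and statistical independence, {\it Amer. J. Math.} {\bf 61} (1939), 713--721.

\bibitem{Go} O. Gorodetsky, A Kubilius model for sieve-theoretic sequences, arXiv:2608.14190 (2026).

\bibitem{KKRT} B. Klartag, G. Kozma, P. Ralli \& P. Tetali, Discrete curvature and abelian groups, {\it Canad. J. Math.} {\bf 68} (2016), 655--674.

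\bibitem{Ko} D. Koukoulopoulos, On the concentration of certain additive functions, {\it Acta Arith.} {\bf 162} (2014), 223--241.

\bibitem{Ru} I.Z. Ruzsa, On the concentration of additive functions, {\it Acta Math. Acad. Sci. Hungar.} {\bf 36} (1980), 215--232.

\bibitem{Te99} G. Tenenbaum, Crible d'\'Eratosth\`ene et mod\`ele de Kubilius, in {\it Number Theory in Progress}, vol.~2, de Gruyter, 1999, 1099--1129.

\bibitem{Te15} G. Tenenbaum, {\it Introduction to analytic and probabilistic number theory}, 3rd ed., Graduate Studies in Mathematics 163, Amer. Math. Soc., 2015.

\bibitem{TV} G. Tenenbaum \& J. Verwee, Effective Erd\H os--Wintner theorems, {\it Proc. Steklov Inst. Math.} {\bf 314} (2021), 264--278; arXiv:2002.07475.

\bibitem{Ve} J. Verwee, Linear truncation for conditioned prime-factor fibres, arXiv:2603.17682 (2026).
\end{thebibliography}

\end{document}
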